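\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\wJ}{\widehat{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of the Abe--Dimca theorem]
{A short proof of the Abe--Dimca theorem on the splitting types of logarithmic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Abe and Dimca bounds the splitting types of the logarithmic bundle of a reduced plane curve, and ties the generic one to the Tjurina number and the Jacobian module. We prove it by comparing the bundle with a split bundle and by differentiating one syzygy. The proof uses neither the Lefschetz property of the Jacobian module nor the Grauert--M\"ulich theorem, on which that property rests.
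\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$, and let $f\in S$ define a reduced curve $C\subset\PP^2$ of degree $d\ge2$. Write $\nabla f=(f_x,f_y,f_z)$, and consider the graded module
$$AR(f)=\{A\in S^3 \mid A\cdot\nabla f=0\}.$$
The least degree of a nonzero element of $AR(f)$ is denoted by $mdr(f)$. The sheaf $E_C$ associated to $AR(f)$ is a rank two vector bundle, a twist of the bundle of logarithmic vector fields along $C$. On each line $L$ it decomposes as
$$E_C|_L\simeq\OO_L(-d_1^L)\oplus\OO_L(-d_2^L),\qquad d_1^L\le d_2^L,$$
and we put $I(C,L)=(d-1)^2-d_1^Ld_2^L$. A line is \textit{generic} if its splitting type $(d_1^L,d_2^L)$ is the one that occurs on a dense Zariski open set of lines.

Two further invariants come from the Jacobian ideal $J_f=(f_x,f_y,f_z)$. One is the total Tjurina number $\tau(C)$. The other is
$$\nu(C)=\dim N(f)_{[T/2]},\qquad T=3(d-2),$$
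where $N(f)=\wJ_f/J_f$, the ideal $\wJ_f$ is the saturation of $J_f$, and $[\ \cdot\ ]$ is the integral part. The aim of this note is a simple proof of the following result of Abe and Dimca \cite[Theorem 1.1]{AD}.

\begin{thm}\label{thm1}
Let $L$ be an arbitrary line and $L_0$ a generic line. Then
\begin{enumerate}
\item $\max(mdr(f)-\nu(C),0)\le d_1^L\le d_1^{L_0}=\min(mdr(f),[(d-1)/2])$;
\item $I(C,L)\ge I(C,L_0)=\tau(C)+\nu(C)$;
\item $\dim N(f)_k\le\nu(C)$ for every $k$.
\end{enumerate}
Consequently $I(C,L_0)-\tau(C)$ equals $0$ exactly when $C$ is free, and equals $1$ exactly when $C$ is nearly free.
\end{thm}

In \cite[Theorem 1.1]{AD} the equality in (1) appears as an inequality; the sharper form follows from \cite[Proposition 3.2]{AD} and is recorded in \cite[Theorem 2.3]{DSt2}. Claim (3) is due to Dimca and Popescu \cite{DPop}. It is an input in \cite{AD}, and a by-product here.

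The original proof combines Yoshinaga's formula for the cokernel of the restriction to a line \cite{Y} with the Lefschetz property of $N(f)$ proved in \cite{DPop}. That property is obtained by the method of \cite{HMNW,BK}, which separates semistable from unstable bundles and applies the Grauert--M\"ulich theorem to the former. The shortest route we know in the later literature starts from \cite[Theorem 1.2]{D}, where Dimca computes $\nu(C)$ from an Euler characteristic, in cases according to the parity of $d$ and the size of $mdr(f)$. To reach Theorem \ref{thm1} from there, one still needs the Grauert--M\"ulich theorem to find $d_1^{L_0}$, and a separate argument for (3).

Our proof has two steps, and assumes only textbook facts: the cohomology of line bundles on $\PP^1$ and $\PP^2$, Serre duality, and the Auslander--Buchsbaum formula. The first step, Proposition \ref{count}, is a single identity valid for every line and every degree. It merges the Euler characteristic computation of \cite{D} with the kind of count that underlies Yoshinaga's formula. The second step, Lemma \ref{key}, takes the place of the Grauert--M\"ulich theorem. Its idea, to differentiate along the pencil of lines through a point and get zero for degree reasons, comes from the classical proof of that theorem; see \cite[Chapter II, \S2]{OSS}. Our observation is that for syzygies this is a computation of a few lines with polynomials. The subsheaf constructed on the flag variety becomes a vector with coprime entries, and the descent lemma becomes the determination of the kernel of one derivation.

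For completeness we also deduce the other main result of Abe and Dimca, \cite[Theorem 1.4]{AD}.

\begin{thm}\label{thm2}
For a generic line $L_0$, the three conditions below are equivalent:
\begin{enumerate}
\item the roots of $1+c_1(E_C)t+c_2(E_C)t^2$ are real;
\item $\tau(C)\ge\frac34(d-1)^2$;
\item $d_1^{L_0}\le\frac{d-1}2-\sqrt{\nu(C)}$.
\end{enumerate}
They force $d_1^{L_0}=mdr(f)$. They hold if $mdr(f)<d/4$, and also if $mdr(f)\le\frac{d-1}2-\sqrt{\nu(C)}$.
\end{thm}

The standard facts on $E_C$ are collected, with proofs, in \S2. Theorem \ref{thm1} is proved in \S3, and Theorem \ref{thm2} in \S4.

\section{Preliminaries}

From now on we abbreviate
$$E=E_C,\qquad e=d-1,\qquad m=[e/2],\qquad r=mdr(f),$$
and we set $P(k)=\chi(\OO(k))=(k+1)(k+2)/2$, where $\OO=\OO_{\PP^2}$.

\begin{definition}[\cite{DSt1}, \cite{AD}]\label{def}
We call $C$ \textit{free} if $AR(f)$ is a free $S$-module, and \textit{nearly free} if $\max_k\dim N(f)_k=1$.
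\end{definition}

\begin{prop}[see \cite{DS,Se}]\label{basic}
For every $k\in\Z$ and every line $L$:
\begin{enumerate}
\item $H^0(E(k))=AR(f)_k$ and $H^1(E(k))=N(f)_{k+e}$;
\item $\chi(E(k))=3P(k)-P(k+e)+\tau(C)$;
\item $E|_L$ embeds in the kernel of $\nabla f:\OO_L^3\to\OO_L(e)$, and so $d_1^L\ge0$;
\item $C$ is free if and only if $N(f)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\J$ be the ideal sheaf of $J_f$ and $\Sigma$ the scheme it defines. By Euler's formula, on the chart $z=1$ the ideal $\J$ is generated by $g,g_x,g_y$, where $g=f(x,y,1)$. Hence $\Sigma$ is finite, of length $\tau(C)$. There is an exact sequence
\begin{equation}\label{syz}
0\to E\to\OO^3\xrightarrow{\nabla f}\J(e)\to0.
\end{equation}
It gives (1), since $H^1(\OO(k))=0$ and $H^0(\J(j))=(\wJ_f)_j$. It gives (2), since $\chi(\J(j))=P(j)-\tau(C)$.

Off $\Sigma$, the sequence \eqref{syz} is locally split. So the kernel of $E|_L\to\OO_L^3$ is a torsion subsheaf of a vector bundle, and is zero. This proves (3).

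Finally, $AR(f)$ is free exactly when $S/J_f$ has projective dimension at most $2$. By the Auslander--Buchsbaum formula this means that $S/J_f$ has positive depth, that is, $J_f=\wJ_f$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Given a line $L$, we compare $E$ with the split bundle on $\PP^2$ that has the same restriction to $L$. Put
$$F=\OO(-d_1^L)\oplus\OO(-d_2^L),\qquad \delta_L(k)=h^0(F(k))-h^0(E(k)).$$

\begin{prop}\label{count}
For every line $L$ and every $k\in\Z$, we have $\delta_L(k)\ge0$ and
\begin{equation}\label{identity}
I(C,L)-\tau(C)=\dim N(f)_{k+e}+\delta_L(k)+\delta_L(e-3-k).
\end{equation}
Moreover $d_1^L+d_2^L=e$ and $d_1^L\le\min(r,m)$.
\end{prop}

\begin{proof}
Write $d_i=d_i^L$. For $G=E$ and for $G=F$ we have the exact sequence
\begin{equation}\label{res}
0\to G(k-1)\to G(k)\to E(k)|_L\to0.
\end{equation}
For $G=F$ it stays exact on global sections. Hence $\delta_L(k)\ge\delta_L(k-1)$, and as $\delta_L(k)=0$ for $k\ll0$, we get $\delta_L\ge0$. In particular $h^0(F(r))\ge h^0(E(r))>0$, so $d_1\le r$.

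By \eqref{res} again, $\chi(F(k))-\chi(E(k))$ does not depend on $k$. By Proposition \ref{basic}(2) and the formula $P(k+c)-P(k)=c(2k+3)/2+c^2/2$, it equals
$$\frac{(e-d_1-d_2)(2k+3)}2+\frac{e^2+d_1^2+d_2^2}2-\tau(C).$$
Therefore $d_1+d_2=e$, so that $d_1\le m$, and
$$\chi(F(k))-\chi(E(k))=e^2-d_1d_2-\tau(C)=I(C,L)-\tau(C).$$
Both bundles $G$ have rank two and determinant $\OO(-e)$. Thus $G^\vee\simeq G(e)$, and Serre duality gives $h^2(G(k))=h^0(G(e-3-k))$. Since $H^1(F(k))=0$ and $H^1(E(k))=N(f)_{k+e}$, the last display is \eqref{identity}.
\end{proof}

Next we treat all the lines $z=ux+vy$ at once. Let $R=\C[x,y,u,v]$, graded by the degree in $x,y$ alone. We regard $S$ as a graded subring of $R$ by setting $z=ux+vy$.

\begin{lem}\label{key}
Suppose that $A\cdot\nabla f=0$ for some nonzero $A\in R_k^3$, where $2k+1<e$. Then $r\le k$.
\end{lem}

\begin{proof}
Consider the derivation
$$D=y\,\partial_u-x\,\partial_v$$
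of $R$. Its kernel is $S$. Indeed, $D$ kills $x$, $y$ and $z$, so on the polynomial ring $R[1/x]=S[1/x][v]$ it acts as $-x\,d/dv$. Hence $\ker D\subset S[1/x]$. By symmetry $\ker D\subset S[1/y]$, and $S[1/x]\cap S[1/y]=S$.

Call a vector in $R^3$ \textit{primitive} if its entries have no common factor. As $R$ is factorial, a vector of $R^3$ proportional to a primitive vector is an $R$-multiple of it. The vector $\nabla f$ is primitive, because its zero set in $\C^4$ is a finite union of $2$-planes: the plane $x=y=0$, and the plane $qx=py$, $up+vq=w$ for each singular point $(p:q:w)\ne(0:0:1)$ of $C$. Dividing $A$ by the greatest common divisor of its entries can only lower $k$, so we may assume that $A$ is primitive too.

Applying $D$ to $A\cdot\nabla f=0$ gives $DA\cdot\nabla f=0$. So the cross product $A\times DA$ is proportional to $\nabla f$, and is therefore an $R$-multiple of $\nabla f$. Its degree is $2k+1<e$, so it vanishes. It follows that $DA=\lambda A$ for some $\lambda\in R$. Now $D$ lowers the total degree in $u,v$, whereas multiplication by a nonzero polynomial does not. Hence $DA=0$. Thus $A\in S^3$, and $A$ is a nonzero element of $AR(f)_k$.
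\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Set $a=\min(r,m)$. By Propositions \ref{basic}(3) and \ref{count}, every line satisfies $0\le d_1^L\le a$.

We first show that $d_1^L=a$ on a dense open set of lines. We may assume that $k=a-1\ge0$. Since $k<r$ and $2k+1<e$, Lemma \ref{key} says that $\nabla f:R_k^3\to R_{k+e}$ is injective. This is a map of free $\C[u,v]$-modules of finite rank, so it has a nonzero maximal minor $\Delta(u,v)$. If $L$ is a line $z=u_0x+v_0y$ with $\Delta(u_0,v_0)\ne0$, then the specialized map
$$\nabla f:H^0(\OO_L(k))^3\to H^0(\OO_L(k+e))$$
is injective. By Proposition \ref{basic}(3), $H^0(E(k)|_L)=0$, that is, $d_1^L\ge a$. So $d_1^{L_0}=a$. As $t(e-t)$ increases for $t\le e/2$, we also obtain $I(C,L)\ge I(C,L_0)$ for every line $L$.

Next, $\delta_{L_0}(k)=0$ for all $k<m$. Indeed $d_2^{L_0}\ge m$, so for such $k$
$$0\le\delta_{L_0}(k)=\dim S_{k-a}-\dim AR(f)_k.$$
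If $a=m$, then $S_{k-a}=0$. If $a=r$, then multiplication by a nonzero syzygy of degree $r$ embeds $S_{k-a}$ in $AR(f)_k$.

Now use \eqref{identity} with $L=L_0$ and $k=[(e-3)/2]$. Then $k+e=[T/2]$ and $k\le e-3-k=m-1$. Both terms $\delta_{L_0}$ vanish, and we get
$$I(C,L_0)-\tau(C)=\nu(C).$$
This completes (2). Claim (3) is then \eqref{identity} for $L=L_0$ and arbitrary $k$, since $\delta_{L_0}\ge0$.

For any line $L$, the sequence \eqref{res} and the vanishing of $H^0(E(r-1))$ embed $H^0(E(r-1)|_L)$ in $H^1(E(r-2))$. As in \cite{AD}, this and (3) give
$$r-d_1^L\le h^0(E(r-1)|_L)\le\dim N(f)_{r-2+e}\le\nu(C),$$
which completes (1). Finally, (2) and (3) show that
$$I(C,L_0)-\tau(C)=\max_k\dim N(f)_k.$$
The last assertion follows by Definition \ref{def} and Proposition \ref{basic}(4).
\end{proof}

\begin{rk}
The equality $\ker D=S$ depends on the characteristic being zero, and no proof can avoid such a step. In characteristic $3$, the smooth quartic $f=x^4+y^4+z^4$ has $\nabla f=(x^3,y^3,z^3)$. The relation $A=(u^3,v^3,-1)$ is killed by $D$ but does not lie in $S^3$. Here $d_1^{L_0}=0$ and $I(C,L_0)=9$, while $\tau(C)+\nu(C)=0+7$.
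\end{rk}

\section{Proof of Theorem \ref{thm2}}

The deduction is a shortened form of the one in \cite[\S4]{AD}. Keep the notation $a=d_1^{L_0}=\min(r,m)$. By \eqref{syz}, $c_1(E)=-e$ and $c_2(E)=e^2-\tau(C)$. With Theorem \ref{thm1}(2) this gives
$$c_1(E)^2-4c_2(E)=4\tau(C)-3e^2=(e-2a)^2-4\nu(C).$$
Since $e\ge2a$, each of the three conditions says that this integer is nonnegative.

Suppose that they hold. If $a<m$, then $a=r$. If $a=m$, then $4\nu(C)\le1$, so $\nu(C)=0$, and Theorem \ref{thm1}(1) again gives $a=r$.

The inequality $r\le e/2-\sqrt{\nu(C)}$ implies (3), because $a\le r$. The inequality $r<d/4$ means $r\le e/4$, and it implies (2) by the bound $\tau(C)\ge e(e-r)$ of du Plessis and Wall \cite[Theorem 3.2]{dPW}. We recall the well-known vector bundle proof of this bound. A nonzero $\rho\in AR(f)_r$ has coprime entries, so two general linear combinations of them are coprime forms of degree $r$. They vanish on the zero scheme $Z$ of $\rho$, viewed as a section of $E(r)$. Hence $Z$ is finite, and B\'ezout's theorem gives
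$$r^2\ge\operatorname{length}Z=c_2(E(r))=e^2-\tau(C)-er+r^2,$$
as required. \hfill$\square$

\end{document}
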